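\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Kato type solutions of the inhomogeneous MHD system]
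{Global Kato type solutions of the incompressible inhomogeneous magnetohydrodynamic equations with large density variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the incompressible inhomogeneous magnetohydrodynamic equations in $\R^3$ with a measurable initial density of finite contrast $\kappa=\sup\rho_0/\inf\rho_0$. First, we prove global existence and uniqueness for small data in a critical Besov--Morrey space containing $\dot B^{-1+3/p}_{p,\infty}$, for $2\le p<p_1(\kappa)$. Here $p_1(\kappa)>2$ for all $\kappa$, $p_1(\kappa)>3$ for $\kappa<3+2\sqrt2$, and $p_1(\kappa)\to\infty$ as $\kappa\to1$. Next, we reach exponents $p>3$ at every contrast for a class of densities which includes Lipschitz patches. Whenever $p>3$ is reached, all small data in $L^3$ or $L^{3,\infty}$ are allowed. Finally, we show that some restriction on the density is necessary: for a suitable smooth density of finite contrast, the linearization at rest has an exponentially growing mode in $L^p$ with $p<3$. The results also apply to the inhomogeneous Navier--Stokes equations.
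\end{abstract}

\maketitle

\section{Introduction}

In a mixture of conducting liquids, such as a molten metal under an electrolyte, the density may jump by a large factor across a moving interface. A basic model for such flows is the incompressible inhomogeneous magnetohydrodynamic (MHD) system, which we consider in $\R_+\times\R^3$:
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\partial_t\rho+\dive(\rho u)=0,\\
&\partial_t(\rho u)+\dive(\rho u\otimes u)-\mu\Delta u+\nabla P=\dive(B\otimes B),\\
&\partial_tB-\nu\Delta B=\dive(B\otimes u-u\otimes B),\\
&\dive u=\dive B=0.
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$, the magnetic field $B$ and the pressure $P$. The constants $\mu,\nu$ are positive, and $\dive(a\otimes b)=\sum_j\partial_j(a_jb)$. The initial condition is
\begin{equation}\label{data}
(\rho,\rho u,B)|_{t=0}=(\rho_0,m_0,B_0).
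\end{equation}
As in \cite{Lions,HSWZZ}, the momentum is prescribed up to a gradient (see Definition \ref{def:weak}).

For constant density, the theory of \eqref{MHD} goes back to Duvaut and Lions \cite{DuL} and Sermange and Temam \cite{ST}. For variable density, Gerbeau and Le Bris \cite{GL} constructed finite energy weak solutions, and Chen, Guo and Zhai \cite{CGZ} treated discontinuous densities with $u_0,B_0\in H^s$, $s>1/2$.

The system is invariant under the rescalings
\begin{equation}\label{scale}
\rho^{y,r}(t,x)=\rho(r^2t,y+rx),\qquad (u,B)^{y,r}(t,x)=r\,(u,B)(r^2t,y+rx),
\end{equation}
and norms which respect them are called critical. For the classical Navier--Stokes equations, small data give global solutions in the critical spaces $\dot H^{1/2}$ \cite{FK}, $L^3$ \cite{Kato}, $\dot B^{-1+3/p}_{p,\infty}$ \cite{CMP}, Besov--Morrey spaces \cite{KY} and $BMO^{-1}$ \cite{KT}. Critical results for \eqref{MHD} with a continuous, nearly constant density are due to Abidi and Hmidi \cite{AH} and Abidi and Paicu \cite{AP}.

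For $B=0$, \eqref{MHD} is the inhomogeneous Navier--Stokes system. Abidi, Gui and Zhang \cite{AGZ13} allowed large variations of a continuous density in an $L^p$ framework. For discontinuous densities, the critical results that we know fall into two groups.

In the first group the density is close to a constant \cite{DM,HPZ,DW,DV}. Hao, Shao, Wei, Zhang and Zhang \cite{HSWZZ} reached $m_0\in\dot B^{-1+3/p}_{p,\infty}$ for $3<p<\infty$, with uniqueness for $p<6$ or for finite energy. Hu et al.\ \cite{Hu} recently obtained global existence for $u_0\in L^2$ small in $BMO^{-1}$, if the nearly constant density is also $C^2$.

In the second group the density has large variations, but the velocity has half a derivative in an $L^2$ scale. The smallness is imposed in $\dot B^{1/2}_{2,1}$ in \cite{Zhang,DW}, in $\dot H^{1/2}$ in \cite{HSWZ}, and in $\dot B^{1/2}_{2,\infty}$ in \cite{AGZ,HSWZZ}. The papers \cite{HSWZ,HSWZZ} allow vacuum.

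Li, Ni and Shou \cite{LNS} proved results of both kinds for \eqref{MHD}. For a nearly constant density they treat small data in $\dot B^{-1+3/p}_{p,1}$, $1<p<3$, with uniqueness for $p\le2$ or for finite energy. For a density bounded above and below they treat data in $\dot H^{1/2}$ which are small in $\dot B^{1/2}_{2,\infty}$.

The purpose of this paper is to go beyond the $L^2$ scale for rough densities with large variations. We obtain:
\begin{itemize}
\item global solutions for a range of exponents $p>2$ for every density bounded above and below, a range which passes $p=3$ below an explicit contrast;
\item a range which passes $p=3$ for density patches with jumps of any size;
\item an example showing that the range cannot reach $p=3$ for all densities;
\item uniqueness in the whole range of existence, without finite energy.
\end{itemize}

Suppose that $0<\rho_*\le\rho_0\le\kappa\rho_*$. Put $\bar\rho=(1+\kappa)\rho_*/2$ and $c=\mu/\bar\rho$. After passing to the unknowns $(\rho/\bar\rho,\,u/c,\,B/(c\sqrt{\bar\rho}))(t/c,x)$ and renaming $\nu/c$ as $\nu$, we may and do assume that
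\begin{equation}\label{norm}
\mu=1,\qquad |\rho_0-1|\le k:=\frac{\kappa-1}{\kappa+1}<1 .
\end{equation}
Let $\cB(y,r)$ denote a ball, and $\dot\Delta_j$ the homogeneous dyadic blocks \cite{BCD}. For $2\le p<\infty$, the Morrey space $M_p$ and the Kozono--Yamazaki space $\cN_p\subset\mathcal S_h'$ have the norms
\[
\|f\|_{M_p}=\sup_{y,r}r^{\frac3p-\frac32}\|f\|_{L^2(\cB(y,r))},\qquad
\|f\|_{\cN_p}=\sup_{j\in\mathbb Z}2^{j(\frac3p-1)}\|\dot\Delta_jf\|_{M_p}.
\]
The spaces $\cN_p$ increase with $p$, and
\begin{equation}\label{emb}
\cN_2=\dot B^{1/2}_{2,\infty},\qquad \dot B^{-1+3/p}_{p,\infty}\hookrightarrow\cN_p,\qquad L^3\hookrightarrow L^{3,\infty}\hookrightarrow M_3\hookrightarrow\cN_3 .
\end{equation}
We always assume $\dive B_0=0$ and $p\ne3$. The size $E_0$ of the data and a reference field $W_L$ are defined as follows.
\begin{itemize}
\item If $2\le p<3$, we take $m_0=\rho_0u_0$ with $\dive u_0=0$, and set
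$E_0=\|(u_0,B_0)\|_{\cN_p}$ and $W_L=(e^{t\Delta}u_0,e^{\nu t\Delta}B_0)$.
\item If $p>3$, we set $E_0=\|(m_0,B_0)\|_{\cN_p}$ and $W_L=0$.
\end{itemize}
For $0<\gamma<3$, solutions are measured by the critical norms
\[
[W]=\sup_{t>0}\sqrt t\,\|W(t)\|_{L^\infty},\qquad
\|W\|_{Y_\gamma}^2=\sup_{y,r}\frac1{r^3}\int_0^{r^2}\!\!\int_{\R^3}|W|^2\Big(1+\frac{|x-y|^2}{r^2}\Big)^{-\gamma/2}dx\,dt .
\]

Our first result requires nothing of the density except \eqref{norm}.

\begin{thm}\label{T1}
There is a function $p_1:[1,\infty)\to(2,\infty]$ with
\[
p_1(\kappa)>3\quad\text{for }\kappa<3+2\sqrt2,\qquad \lim_{\kappa\to1}p_1(\kappa)=\infty,
\]
and with the following property. Let $\rho_0$ be measurable and satisfy \eqref{norm}. Let $2\le p<p_1(\kappa)$, $p\neq3$, and $3-6/p<\gamma<3-6/p_1(\kappa)$. There are $\varepsilon,C>0$, depending only on $\kappa,p,\gamma,\nu$, such that if $E_0\le\varepsilon$, then \eqref{MHD}--\eqref{data} has a global weak solution with
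\begin{equation}\label{main}
\|(u,B)-W_L\|_{Y_\gamma}+\sup_{t>0}\sqrt t\,\|(u,B)(t)\|_{L^\infty}\le CE_0 .
\end{equation}
Moreover $\|(u,B)\|_Z\le CE_0$, where $Z$ is the higher order norm of Definition \ref{def:Z}. The solution is unique in the class of Theorem \ref{T4}.
\end{thm}

The next result concerns densities which do not oscillate rapidly at any scale, in the sense that
\begin{equation}\label{tame}
\lim_{s\to0}\ \sup_{y,r}\ \sup_{|h|\le sr}\ \fint_{\cB(y,r)}|\rho_0(x+h)-\rho_0(x)|\,dx=0 .
\end{equation}
This holds if $\nabla\rho_0$ is a measure with $|\nabla\rho_0|(\cB(y,r))\le Cr^2$ for all balls. In particular it holds for finite linear combinations of constants and of indicator functions of bounded Lipschitz domains or Lipschitz epigraphs.

\begin{thm}\label{T2}
For every $\kappa\ge1$ there is $p_2(\kappa)>3$ such that, if $\rho_0$ satisfies \eqref{norm} and \eqref{tame}, the conclusion of Theorem \ref{T1} holds with $p_2(\kappa)$ in place of $p_1(\kappa)$. The constants then depend also on the rate of convergence in \eqref{tame}.
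\end{thm}

Condition \eqref{tame} cannot simply be removed.

\begin{thm}\label{T3}
There exist $\kappa<\infty$, a density $\rho_0\in C_b^\infty(\R^3)$ satisfying \eqref{norm}, an exponent $p_0\in(2,3)$, a number $\lambda\in\mathbb C$ with $\re\lambda>0$, and a complex vector field $v\ne0$ such that
\begin{equation}\label{mode}
\lambda\rho_0v-\Delta v+\nabla P=0,\qquad\dive v=0,\qquad v\in W^{n,p}(\R^3)\quad\text{for all }n\ge0,\ p>p_0 .
\end{equation}
Furthermore there is $\gamma_0>1$ such that no sequence of global weak solutions with data $(\rho_0,\epsilon\rho_0\re v,0)$, $\epsilon\downarrow0$, satisfies $\|(u,B)\|_{Y_{\gamma_0}}=O(\epsilon)$. In particular the bound $\sup_t\|(u,B)(t)\|_{L^3}=O(\epsilon)$ fails, and Theorem \ref{T1} cannot hold with $p_1(\kappa)>p_0$ for this $\kappa$.
\end{thm}

Finally, we state the uniqueness result. No bound on derivatives of the competing solution is assumed.

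\begin{thm}\label{T4}
In Theorems \ref{T1} and \ref{T2} one can choose $\varepsilon$ and a number $\delta_1\ge C\varepsilon$, with the same dependence, so that the solution is the only global weak solution with the given data such that $(u,B)-W_L\in Y_\gamma$ and $[(u,B)]\le\delta_1$.
\end{thm}

\begin{rem}
We record some consequences and limits of these theorems.
\begin{itemize}
\item By \eqref{emb}, $\|\rho_0u_0\|_{\cN_p}\le C\|u_0\|_{M_3}$ for $p>3$. Hence, if $\kappa<3+2\sqrt2$ or if \eqref{tame} holds, every solenoidal pair $(u_0,B_0)$ which is small in $L^3$, $L^{3,\infty}$ or $M_3$ generates a global solution. By uniqueness, scale invariant data give self-similar solutions.

\item For arbitrary $\kappa$, Theorem \ref{T1} removes the hypothesis $u_0,B_0\in\dot H^{1/2}$ of \cite[Theorem 1.3]{LNS} and weakens the smallness condition there. Away from vacuum it also weakens that of \cite[Theorem 1.4]{HSWZZ}. For example, let $0\ne\psi\in\mathcal S$ be a vector field with compact spectrum, and let $p>2$. As $R\to\infty$, the field $\epsilon R^{-3/p}\curl(\psi(x/R)\cos x_3)$ stays $O(\epsilon)$ in $\cN_p$, while its $\dot B^{1/2}_{2,\infty}$ norm tends to infinity.

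\item After decreasing the smallness constants there, the solutions of \cite[Theorem 1.1]{LNS} and \cite[Theorem 1.2]{HSWZZ} belong to the class of Theorem \ref{T4}, with $W_L=0$. Indeed $[(u,B)]$ is small, $t^{\frac12-\frac3{2p}}\|(u,B)(t)\|_{L^p}$ is bounded for some $p\in(3,\infty)$, and $\nabla u$ is locally integrable up to $t=0$. This gives uniqueness in the remaining ranges $2<p<3$ of \cite{LNS} and $6\le p<\infty$ of \cite{HSWZZ}.

\item We do not treat vacuum or $BMO^{-1}$, and we do not discuss the persistence of Besov regularity. The value $3+2\sqrt2$ is not claimed to be optimal. Theorem \ref{T3} excludes bounds which are linear in the data; it does not exclude the existence of solutions.
\end{itemize}
\end{rem}

Let us describe the proofs. The norm $Y_\gamma$ is the Carleson norm of Koch and Tataru \cite{KT}, with a slowly decaying weight in place of a cut-off. Tent spaces were used for nearly constant densities by Danchin and Vasilyev \cite{DV}. We reduce the nonlinear theory to the invertibility of $\Id+\cT(\rho-1)$ on a weighted $L^2$ space, where $\cT$ is the maximal regularity operator of the Stokes system.

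Without a weight, $\cT$ has norm at most one. A small weight is therefore allowed at every contrast, by the interpolation idea of Meyers \cite{Meyers}. For the weight $|x|^{-1}$, which corresponds to $p=3$, we show that the norm is at most $\sqrt2$. This gives Theorem \ref{T1}.

Under \eqref{tame}, the pressure is governed at large scales by $\dive(\rho^{-1}\nabla\,\cdot)$. The De Giorgi--Nash theorem then allows the weights $|x|^{-\gamma}$ with $\gamma<1+2\alpha$, which is just enough to pass $p=3$. A comparison argument in the spirit of \cite{CP} gives Theorem \ref{T2}.

If $\rho_0$ oscillates, the large scale law is a dynamic Darcy law (cf.\ \cite{SP}), whose coefficients are complex at complex frequencies. The De Giorgi--Nash theorem fails for complex coefficients, by examples of Maz'ya, Nazarov and Plamenevskii \cite{MNP} and Frehse \cite{Frehse}. For Theorem \ref{T3} we construct an example of this kind which can be realized by a density.

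For Theorem \ref{T4}, we estimate the difference of the densities by the backward transport argument of \cite{HSWZ}. We then use the conservative form of the momentum equation near $t=0$ and the convective form afterwards, which avoids any further restriction on $p$.

Section \ref{S2} contains notation and definitions. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. Section \ref{S6} contains a difference estimate, which gives both Theorem \ref{T4} and the contraction used in Section \ref{S3}. Auxiliary lemmas are collected in the Appendix.

\section{Preliminaries}\label{S2}

We write $\cB_r=\cB(0,r)$ and $\partial=(\partial_t,\nabla)$. The Leray projector is $\PP$, and $\phi\ge0$ is a standard mollifier supported in $\cB_1$. Given $0<\gamma<3$, put
\begin{gather*}
\omega(x)=(1+|x|^2)^{-\gamma/2},\qquad \|f\|_{H^s_\omega}=\|\omega^{1/2}f\|_{H^s},\qquad L^2_\omega=H^0_\omega,\\
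\cH^s=L^2(0,1;H^s_\omega),\qquad\cH=\cH^0,\qquad\cF=\cH^{-2}+L^1(0,1;H^{-1}_\omega).
\end{gather*}
By duality and Sobolev's inequality on unit balls, for any interval $J$,
\begin{equation}\label{loc}
\|F\|_{L^2(J;H^{-s}_\omega)}^2\le C\sum_{n\in\mathbb Z^3}\omega(n)\|F\|^2_{L^2(J;L^q(\cB(n,1)))},\qquad (s,q)=(1,\tfrac32)\text{ or }(2,1).
\end{equation}
We shall use the operators
\[
\cD f(t)=\int_0^te^{(t-s)\Delta}f(s)\,ds,\qquad\cT_0=\partial_t\cD,\qquad\cT=\cT_0\PP .
\]
Their mapping properties are given in Lemmas \ref{A1} and \ref{A2}.

In the notation \eqref{scale}, the norm of $Y=Y_\gamma$ is $\|W\|_Y=\sup_{y,r}\|W^{y,r}\|_\cH$. For $T\le1$ we have $\omega(x)\le T^{-\gamma/2}\omega(x/\sqrt T)$. Hence, with $a=(3-\gamma)/4>0$,
\begin{equation}\label{gain}
\|W\|_{L^2(0,T;L^2_\omega)}\le T^a\|W\|_Y,\qquad\int_0^1t^{-1/2}\|W(t)\|_{L^2_\omega}\,dt\le C\|W\|_Y .
\end{equation}
The second inequality follows from the first by summing over dyadic intervals.

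\begin{defn}\label{def:Z}
With $I=(1/2,1)$, we set
\[
\|W\|_Z=[W]+\sup_{y,r}\Big(\|\partial W^{y,r}\|_{L^2(I;H^1_\omega)}+\|\nabla W^{y,r}\|_{L^2(I;L^\infty(\cB_1))}\Big).
\]
\end{defn}

For $J=(\tau,1)$ with $\tau>0$, and for every unit ball $\cB$, a finite covering gives
\begin{multline}\label{Zloc}
\|W\|_{L^\infty(J\times\R^3)}+\|\partial W\|_{L^2(J;H^1_\omega)}+\|\partial W\|_{L^2(J;H^1(\cB))}\\
+\|\nabla W\|_{L^\infty(J;L^2(\cB))}+\|\nabla W\|_{L^2(J;L^\infty(\cB))}\le C_\tau\|W\|_Z .
\end{multline}

\begin{defn}\label{def:weak}
Let $w\in L^2_{\rm loc}([0,\infty)\times\R^3)$ be solenoidal. A function $\rho$ is \emph{carried by $w$ from $\rho_0$} if $|\rho-1|\le k$ and, in the sense of distributions,
\[
\partial_t\rho^j+\dive(\rho^jw)=0,\qquad\rho^j|_{t=0}=\rho_0^j\qquad\text{for the powers }j=1,2 .
\]
A \emph{weak solution} of \eqref{MHD}--\eqref{data} consists of solenoidal fields $u,B\in L^2_{\rm loc}([0,\infty)\times\R^3)$ and a density carried by $u$ from $\rho_0$, which satisfy the other two equations and their initial conditions weakly. Here and below, an evolution equation containing a pressure is tested, together with its initial condition, against smooth compactly supported solenoidal fields.
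\end{defn}

The condition for $j=2$ is part of the usual renormalization property. It follows from that for $j=1$ if $\nabla w$ is locally integrable up to $t=0$ \cite{DL}. If $[w]<\infty$ and $g\in W^{1,1}_{\rm loc}((0,\infty)\times\R^3)$, the product rule gives
\begin{equation}\label{prod}
\partial_t(\rho g)+\dive(\rho w\otimes g)=\rho(\partial_tg+w\cdot\nabla g)\qquad(t>0).
\end{equation}
We write $\eta=\rho-1$, also for the multiplication operator, and
\[
\cL v=\partial_t(\rho v)+\dive(\rho w\otimes v)-\Delta v .
\]

\begin{defn}
The pair $(\rho_0,\gamma)$ is \emph{admissible} if there is $K$ with the following property. Whenever $[w]\le1$ and $\rho$ is carried by $w$ from some rescaling $\rho_0(y+r\,\cdot)$, the operator $\Id+\cT\eta$ is invertible on $\cH$, and its inverse has norm at most $K$.
\end{defn}

\section{Proof of Theorem \ref{T1}}\label{S3}

We first find admissible pairs.

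\begin{prop}\label{P31}
There is $\gamma_1(\kappa)\in(0,3]$ such that \eqref{norm} and $0<\gamma<\gamma_1(\kappa)$ imply that $(\rho_0,\gamma)$ is admissible, with $K=K(\kappa,\gamma)$. Moreover $\gamma_1(\kappa)>1$ for $\kappa<3+2\sqrt2$, and $\gamma_1(\kappa)\to3$ as $\kappa\to1$.
\end{prop}

\begin{proof}
Let $N(\gamma)$ be the norm of $\cT$ on $L^2(0,1;L^2(|x|^{-\gamma}dx))$, and put
\[
\gamma_1=\sup\{\gamma\in[0,3):kN(\gamma)<1\}.
\]
By Lemma \ref{A2}, $N$ is finite and log-convex on $[0,3)$, and $N(\gamma)\le2^{\gamma/2}$ on $[0,1]$. Thus $\gamma_1>0$, $kN<1$ on $[0,\gamma_1)$, and $\gamma_1\to3$ as $k\to0$. The inequality $\kappa<3+2\sqrt2$ means $k\sqrt2<1$. In that case $\gamma_1>1$, since $N$ is continuous at $1$.

As $\cT$ commutes with translations, its norm is also at most $N(\gamma)$ for the weight $|\cdot|^{-\gamma}*\phi$, which is comparable to $\omega$. For $\gamma<\gamma_1$, the Neumann series of $\Id+\cT\eta$ converges in this equivalent norm.
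\end{proof}

In the rest of this section and in Section \ref{S6}, we assume only that $(\rho_0,\gamma)$ is admissible and that $\gamma>3-6/p$. Constants depend on $K,p,\gamma,\nu$. All hypotheses are preserved by \eqref{scale}, up to a fixed factor in $E_0$. So to bound a norm in $Y$ or $Z$, it suffices to bound the term with $(y,r)=(0,1)$.

\begin{prop}\label{P32}
Let $[w]\le1$, and let $\rho$ be carried by $w$ from $\rho_0$. For $m\in H^{-1}_\omega$ and $f\in\cF$, the problem
\[
\partial_t(\rho v)-\Delta v+\nabla P=f,\qquad\dive v=0,\qquad\rho v|_{t=0}=m
\]
has a unique solution $v=S(m,f)$ in $\cH$, and $\|v\|_\cH\le C(\|m\|_{H^{-1}_\omega}+\|f\|_\cF)$.
\end{prop}

\begin{proof}
For $g\in\cH$, the field $v=e^{t\Delta}\PP m+\cD\PP f-\cT g$ is solenoidal and solves
\[
\partial_t(v+g)-\Delta v+\nabla P=f,\qquad(v+g)|_{t=0}=m .
\]
This is clear for smooth compactly supported data with $g=0$ near $t=0$, and it extends by Lemma \ref{A1}. There is no other solenoidal solution in $\cH$. Indeed, the curl of a difference of two solutions is a tempered solution of the heat equation with zero data, so it vanishes. The difference is then harmonic in $x$ and lies in $L^2_\omega$, so it is zero because $\gamma<3$.

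Taking $g=\eta v$, we see that the problem is equivalent to $(\Id+\cT\eta)v=e^{t\Delta}\PP m+\cD\PP f$. Admissibility and Lemma \ref{A1} conclude the proof.
\end{proof}

By rescaling, the invertibility of $\Id+\cT\eta$ and Proposition \ref{P32} hold on every interval $(0,T)$. The weights $\omega((\cdot-y)/r)$ all define the same spaces, so these solutions are consistent. Hence $S$ and $(\Id+\cT\eta)^{-1}$ are causal, are defined on $(0,\infty)$, and commute with \eqref{scale}.

Next we prove regularity away from $t=0$. Let $\cH^s_0$ consist of the elements of $\cH^s$ which vanish for $t<1/8$.

\begin{prop}\label{P33}
Suppose in addition that $\|w\|_Z\le\delta$, with $\delta$ small. For $f\in\cH_0^{-2}$, the equation $\cL v+\nabla P=f$ has a unique solenoidal solution $v\in\cH_0^0$. Whenever the right-hand sides are finite,
\begin{align}
\|v\|_{\cH^s}&\le C\|f\|_{\cH^{s-2}}\quad(s=0,1,2),\qquad\|\partial_tv\|_\cH\le C\|f\|_\cH,\label{reg1}\\
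\|\partial_tv\|_{\cH^1}&\le C\big(\|f\|_\cH+\|\partial_tf\|_{\cH^{-1}}\big).\label{reg2}
\end{align}
\end{prop}

\begin{proof}
We have $|w|\le3\delta$ for $t\ge1/8$. So $v\mapsto S(0,f-\dive(\rho w\otimes v))$ is a contraction of $\cH_0^0$. This gives existence, uniqueness and the case $s=0$.

For $G\in\cH_0^0$, put $z=(\Id+\cT\eta)^{-1}\cT G$ and $\widetilde SG=\cD\PP(G-\eta z)$. Then $v=\widetilde SG$ vanishes for $t<1/8$, and
\begin{equation}\label{tildeS}
\partial_tv=z,\qquad\rho z-\Delta v+\nabla P=G,\qquad\|v\|_{\cH^2}+\|z\|_\cH\le C\|G\|_\cH .
\end{equation}
If $f\in\cH^0_0$, the map $v\mapsto\widetilde S(f-\rho w\cdot\nabla v)$ is therefore a contraction for the norm $\|v\|_{\cH^2}+\|\partial_tv\|_\cH$. By \eqref{prod}, its fixed point is the solution found above. This proves the case $s=2$ and the bound on $\partial_tv$ in \eqref{reg1}. The case $s=1$ follows by interpolation.

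We turn to \eqref{reg2}. Differentiating \eqref{tildeS} in time, in the sense of distributions, we get
\[
\cL z+\nabla P'=\partial_tG+\dive(\rho w\otimes z).
\]
Put $\|v\|_*=\|v\|_{\cH^2}+\|\partial_tv\|_{\cH^1}$. Uniqueness in $\cH^0_0$ and the case $s=1$ give
\[
\|\widetilde SG\|_*\le C\big(\|G\|_\cH+\|\partial_tG\|_{\cH^{-1}}\big).
\]
Now let $v\in\cH^2_0$ with $\|v\|_*<\infty$, and let $g=w\cdot\nabla v$. Then $\|g\|_\cH\le C\delta\|v\|_*$. By \eqref{prod},
\[
\partial_t(\rho g)=-\dive(\rho w\otimes g)+F,\qquad|F|\le C|\partial w||\nabla v|+C\delta|\partial\nabla v| .
\]
On a unit ball $\cB$, \eqref{Zloc} gives
\[
\big\||\partial w||\nabla v|\big\|_{L^2(0,1;L^{3/2}(\cB))}\le\|\partial w\|_{L^2(1/8,1;L^6(\cB))}\|\nabla v\|_{L^\infty(0,1;L^2(\cB))}\le C\delta\|\nabla\partial_tv\|_{L^2((0,1)\times\cB)} .
\]
By \eqref{loc}, $\|\partial_t(\rho g)\|_{\cH^{-1}}\le C\delta\|v\|_*$. Hence $v\mapsto\widetilde S(f-\rho w\cdot\nabla v)$ is also a contraction for $\|\cdot\|_*$, and \eqref{reg2} follows.
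\end{proof}

Given a pair $W=(w,h)$ of solenoidal fields, we consider the following linear system for $\rho$ and $V=(u,B)$:
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\rho\text{ is carried by }w\text{ from }\rho_0,\qquad\dive u=\dive B=0,\\
&\cL u+\nabla P=\dive(h\otimes h),\qquad\rho u|_{t=0}=m_0,\\
&\partial_tB-\nu\Delta B=\dive(h\otimes w-w\otimes h),\qquad B|_{t=0}=B_0 .
\end{aligned}\right.
\end{equation}
Let $\mathcal X_\delta$ be the set of such pairs $W$ with $\|W-W_L\|_Y+\|W\|_Z\le\delta$.

\begin{prop}\label{P34}
There are $\delta_0>0$ and $C_0\ge1$ with the following property. If $E_0\le\delta\le\delta_0$ and $W\in\mathcal X_\delta$, then \eqref{lin} has a solution $(\rho,V)$ with
\[
\|V-W_L\|_Y+\|V\|_Z\le C_0(E_0+\delta^2).
\]
\end{prop}

\begin{proof}
The density is given by Lemma \ref{A4}. Write $W_L=(U,H)$ and $V=W_L+(v,b)$, and put $E=E_0+\delta^2$. Let $(n_0,b_0)=(0,0)$ if $p<3$, and $(n_0,b_0)=(m_0,B_0)$ if $p>3$. For $p<3$, Lemma \ref{A3} gives $U(t)\to u_0$ in $L^2_{\rm loc}$, so that $\rho U|_{t=0}=m_0$. By \eqref{prod}, in both cases we have to solve
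\begin{equation}\label{veq}
\begin{aligned}
\cL v+\nabla P&=f:=\dive(h\otimes h)+\partial_tU-\rho(\partial_tU+w\cdot\nabla U),&\rho v|_{t=0}&=n_0,\\
\partial_tb-\nu\Delta b&=f':=\dive(h\otimes w-w\otimes h),& b|_{t=0}&=b_0 .
\end{aligned}
\end{equation}

(1) \emph{The bound in $Y$.} We have $|W|^2\le|W_L|^2+(|W|+|W_L|)|W-W_L|$. By \eqref{gain} and Lemma \ref{A3}, $\||W|^2\|_{L^1(0,1;L^2_\omega)}\le C\delta^2$, and
\[
\|(f,f')\|_\cF+\|(n_0,b_0)\|_{H^{-1}_\omega}\le CE .
\]
By \eqref{gain} and Proposition \ref{P32}, the map $v\mapsto S(0,\dive(\rho w\otimes v))$ has norm at most $C\delta$ on $Y$. Hence the equation $v=S(n_0,f-\dive(\rho w\otimes v))$ has a solution with $\|v\|_Y\le CE$. Duhamel's formula and Lemma \ref{A1} give $b$ with $\|b\|_Y\le CE$. It is solenoidal since $\dive f'=0$.

(2) \emph{Weighted bounds on derivatives.} Let $J=(1/8,1)$ and $g=\partial_tU+w\cdot\nabla U$. By \eqref{Zloc} and Lemma \ref{A3}, the norms of $g$, $\partial g$, $\partial_tU$, $\partial_t^2U$ and $\partial(W\otimes W)$ in $L^2(J;L^2_\omega)$ are at most $CE$. With \eqref{prod}, this gives
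\[
\|(f,f')\|_{L^2(J;L^2_\omega)}+\|\partial_t(f,f')\|_{L^2(J;H^{-1}_\omega)}\le CE .
\]
Take smooth functions $\theta_1(t),\theta_2(t)$ which vanish for $t\le1/4$, with $\theta_2=1$ on $I$ and $\theta_1=1$ on the support of $\theta_2$. Then
\[
\cL(\theta_iv)+\nabla(\theta_iP)=\theta_if+\theta_i'\rho v .
\]
For $i=1$, \eqref{reg1} bounds $\partial(\theta_1v)$ in $\cH$ by $CE$. By \eqref{prod}, $\partial_t(\theta_2'\rho v)$ is then bounded in $\cH^{-1}$ by $CE$. For $i=2$, \eqref{reg1} and \eqref{reg2} now give $\|\partial v\|_{L^2(I;H^1_\omega)}\le CE$. The same two steps for the heat equation give this bound for $b$.

(3) \emph{Pointwise bounds.} On $I$ we have
\[
-\Delta v+\nabla P=f-\rho(\partial_tv+w\cdot\nabla v),\qquad-\nu\Delta b=f'-\partial_tb .
\]
By step (2) and \eqref{Zloc}, the right-hand sides are bounded in $L^2(I;L^6(\cB_2))$ by $CE$. Solenoidal solutions of $-\Delta v+\nabla P=F$ obey the interior estimate
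\[
\|v\|_{W^{2,6}(\cB_1)}\le C\big(\|F\|_{L^6(\cB_2)}+\|v\|_{L^2(\cB_2)}\big),
\]
as one sees by applying interior estimates for the Laplacian to $-\Delta\curl v=\curl F$ and $-\Delta v=\curl\curl v$. So $(v,b)$ is bounded by $CE$ in $L^2(I;W^{2,6}(\cB_1))\cap H^1(I;L^6(\cB_1))$. This space embeds in $L^2(I;W^{1,\infty}(\cB_1))$. By the trace theorem it also embeds in $C(\bar I;B^1_{6,2}(\cB_1))\subset L^\infty(I\times\cB_1)$. Thus $\|(v,b)\|_Z\le CE$. Finally, $\|W_L\|_Z\le CE_0$ by Lemma \ref{A3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $p_1=6/(3-\gamma_1)$. By Proposition \ref{P31}, $p_1$ has the stated properties and $(\rho_0,\gamma)$ is admissible.

Increase $C_0$ so that $\|W_L\|_Z\le C_0E_0$, and take $\delta=2C_0E_0$. Then $W_L\in\mathcal X_\delta$. The set $\mathcal X_\delta$ is complete for the distance $\|W_1-W_2\|_Y$, because $\|\cdot\|_Z$ is lower semicontinuous under convergence in distributions. For small $E_0$, Proposition \ref{P34} defines a map $W\mapsto V$ of $\mathcal X_\delta$ into itself. It is a contraction by Proposition \ref{P61} below. Its fixed point is a weak solution of \eqref{MHD}--\eqref{data} with the stated bounds. Uniqueness is proved in Section \ref{S6}.
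\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

Let $\alpha=\alpha(\kappa)\in(0,1)$ be the exponent of Lemma \ref{A5}, and fix $0<\gamma<1+2\alpha$. In this section $L^2L^q$ means $L^2(0,1;L^q(\R^3))$, and $Q_r=(0,1)\times\cB_r$. For $R\ge1$ we put $\omega_R=\omega(\cdot/R)$ and
\begin{equation}\label{Rnorm}
\|F\|_R^2:=\int_0^1\!\!\int|F|^2\omega_R\,dx\,dt\ \sim\ \sum_{j\ge0}2^{-j\gamma}\|F\|^2_{L^2(Q_{2^jR})} .
\end{equation}

Let $\rho$ be measurable with $|\rho-1|\le k$. Since $N(0)\le1$, the operator $\Id+\cT\eta$ is invertible on $L^2L^2$. Put $\cT_\rho=(\Id+\cT\eta)^{-1}\cT$. As in \eqref{tildeS}, for $f\in L^2L^2$ we have $\cT_\rho f=\partial_tv$, where $v$ is the unique solution of
\begin{equation}\label{stokes}
\rho\partial_tv-\Delta v+\nabla P=f,\qquad\dive v=0,\qquad v(0)=0
\end{equation}
such that $\nabla P$ and $\Lambda v:=|\partial_tv|+|v|+|\nabla v|+|\nabla^2v|$ belong to $L^2L^2$. Note that $(\Id+\cT\eta)^{-1}=\Id-\cT_\rho\eta$, and that $L^2L^2$ is dense in $\cH$. Therefore
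\begin{equation}\label{reduce}
\|\cT_\rho f\|_\cH\le K'\|f\|_\cH\ \text{ on }L^2L^2\quad\Longrightarrow\quad\|(\Id+\cT\eta)^{-1}\|_{\cH\to\cH}\le1+K' .
\end{equation}

We begin with a Lipschitz density which does not depend on time.

\begin{prop}\label{P41}
Let $\rho=\sigma(x)$ be Lipschitz, with $|\sigma-1|\le k$. Then the solution of \eqref{stokes} satisfies $\|\Lambda v\|_R\le C\|f\|_R$ for all $R\ge1$, where $C$ depends only on $\kappa$, $\gamma$ and $\|\nabla\sigma\|_{L^\infty}$.
\end{prop}

\begin{proof}
We have $\sigma^{-1}\Delta v=-\curl(\sigma^{-1}\curl v)+\nabla\sigma^{-1}\times\curl v$. Dividing \eqref{stokes} by $\sigma$ and taking the divergence, we get
\[
\dive(\sigma^{-1}\nabla P)=\dive\big(\sigma^{-1}f+\nabla\sigma^{-1}\times\curl v\big).
\]
By Lemma \ref{A5}, $\int|\nabla P|^2\omega_R\le C\int(|f|^2+|\nabla v|^2)\omega_R$ for almost every $t$. Multiply \eqref{stokes} by $\omega_R\partial_tv$ and use $|\nabla\omega_R|\le C\omega_R$. This gives
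\[
\frac{d}{dt}\int|\nabla v|^2\omega_R+(1-k)\int|\partial_tv|^2\omega_R\le C\int(|f|^2+|\nabla v|^2)\omega_R .
\]
Gronwall's lemma bounds $\nabla v$ and $\partial_tv$, and hence $v$. The equation then bounds $\Delta v$, and an integration by parts bounds $\nabla^2v$.
\end{proof}

Next we compare a transported density with a Lipschitz one.

\begin{prop}\label{P42}
If $\rho_0$ satisfies \eqref{norm} and \eqref{tame}, then $(\rho_0,\gamma)$ is admissible.
\end{prop}

\begin{proof}
All rescalings of $\rho_0$ satisfy \eqref{tame} with the same rate. So it suffices to consider $\rho$ carried from $\rho_0$ by a field with $[w]\le1$. Put $\sigma=\rho_0*\phi$, so that $|\nabla\sigma|\le C$. For $r\ge1$, let $\chi$ be a standard cut-off which equals $1$ on $\cB_r$ and is supported in $\cB_{2r}$.

(1) \emph{The density is close to $\sigma$ on large balls.} Let $\sigma'$ be the mollification of $\rho_0$ at scale $\sqrt r$. By \eqref{tame}, the means of $|\rho_0-\sigma|^2$ and $|\rho_0-\sigma'|^2$ over $\cB_{2r}$ tend to zero as $r\to\infty$. Definition \ref{def:weak} gives
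\[
\partial_t(\rho-\sigma')^2+\dive\big((\rho-\sigma')^2w\big)=-2(\rho-\sigma')\,w\cdot\nabla\sigma' .
\]
We test with $\chi$, and use $|\nabla\sigma'|\le Cr^{-1/2}$ and $\int_0^1\|w\|_{L^\infty}dt\le2$. For $t<1$ we find
\[
\fint_{\cB_r}|\rho(t)-\sigma'|^2\le C\fint_{\cB_{2r}}|\rho_0-\sigma'|^2+Cr^{-1/2}.
\]
Hence, at a rate which depends only on the rate in \eqref{tame},
\begin{equation}\label{close}
o_R:=\sup_{r\ge R}\ \sup_{t<1}\fint_{\cB_r}|\rho(t)-\sigma|^2\longrightarrow0\qquad(R\to\infty).
\end{equation}

(2) \emph{A local gain of integrability.} By maximal regularity, $\cT_0$ and $\cT$ are bounded on $L^2L^q$ for $1<q<\infty$. By interpolation with $N(0)\le1$, we can fix $q\in(2,6)$ with $k\|\cT\|_{L^2L^q\to L^2L^q}<1$. The same Neumann series then inverts $\Id+\cT\eta$ on $L^2L^2$ and on $L^2L^q$.

Let $v$ solve \eqref{stokes}, and put $z=\partial_tv$ and $g=f-\eta z$. Then $(\partial_t-\Delta)(\chi v)=\PP(\chi g)+e$, where
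\[
e=[\chi,\PP]g-2\nabla\chi\cdot\nabla v-v\Delta\chi .
\]
It follows that
\begin{equation}\label{chiz}
\chi z=\cT_\rho(\chi f)+(\Id+\cT\eta)^{-1}\cT_0e .
\end{equation}
The kernel of $[\chi,\PP]$ is bounded by $C\min(r^{-1}|x-x'|^{-2},|x-x'|^{-3})$. By Young's inequality, this commutator maps $L^2$ to $L^q$ with norm at most $Cr^{3/q-3/2}$. We use this for $g\mathbf 1_{\cB_{4r}}$. The rest of $g$ contributes a function which is supported in $\cB_{2r}$ and bounded by $C\int_{|x'|>4r}|g||x'|^{-3}dx'$. For the other terms of $e$, we use $H^1(\cB_{2r})\subset L^q(\cB_{2r})$ and $r^{-1}\le r^{3/q-3/2}$. Altogether,
\[
\|e\|_{L^2L^q}\le Cr^{\frac3q-\frac32}\sum_{i\ge1}2^{-3i/2}\big\||f|+\Lambda v\big\|_{L^2(Q_{2^ir})} .
\]
By \eqref{chiz} and H\"older's inequality in $x$, for $r\ge R$,
\[
\|(\rho-\sigma)z\|_{L^2(Q_r)}\le C\|f\|_{L^2(Q_{2r})}+Co_R^{\frac12-\frac1q}\sum_{i\ge1}2^{-3i/2}\big\||f|+\Lambda v\big\|_{L^2(Q_{2^ir})} .
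\]
Take $r=2^jR$ and sum as in \eqref{Rnorm}. Since $\gamma<3$, we obtain
\[
\|(\rho-\sigma)z\|_R\le C\|f\|_R+Co_R^{\frac12-\frac1q}\|\Lambda v\|_R .
\]

(3) \emph{Conclusion.} We have $\sigma\partial_tv-\Delta v+\nabla P=f+(\sigma-\rho)z$. So Proposition \ref{P41} yields
\[
\|\Lambda v\|_R\le C\|f\|_R+Co_R^{\frac12-\frac1q}\|\Lambda v\|_R ,
\]
with $C$ independent of $R$. The left-hand side is finite. By \eqref{close}, we can fix $R$ so that the last term is absorbed. As $\omega\le\omega_R\le R^\gamma\omega$, the result follows from \eqref{reduce}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $p_2=3/(1-\alpha)>3$, so that $3-6/p_2=1+2\alpha$. By Proposition \ref{P42}, $(\rho_0,\gamma)$ is admissible. This is all that the fixed point argument of Section \ref{S3} requires.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

We work with $\lambda=1+i$ and with densities bounded above and below. The normalization \eqref{norm} is restored at the end, by dividing $\rho_0$ and multiplying $\lambda$ by the same positive constant.

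For a periodic density $\varrho(y)$ and $E\in\mathbb C^3$, the Lax--Milgram lemma gives a unique periodic solution of
\begin{equation}\label{cell}
\lambda\varrho V-\Delta V+\nabla\Pi=E,\qquad\dive V=0,\qquad\fint\Pi=0 .
\end{equation}
We define a matrix $A[\varrho]$ by $A[\varrho]E=\fint V$. We have
\[
\re\big(A[\varrho]E\cdot\bar E\big)=\fint\big(\varrho|V|^2+|\nabla V|^2\big),\qquad E=\lambda\fint\varrho V .
\]
So $A[\varrho]$ is bounded and elliptic, with constants which depend only on $\inf\varrho$ and $\sup\varrho$. If these two bounds are fixed, $A[\varrho]$ is continuous under almost everywhere convergence of $\varrho$.

For a constant $\varrho>0$, let $\varphi_\varrho$ solve $(\lambda\varrho-\Delta)\varphi_\varrho=1$ in the unit disc with zero boundary values, and put $c(\varrho)=\int\varphi_\varrho$. In terms of the Dirichlet eigenvalues $\mu_n$,
\[
c(\varrho)=\sum_n\frac{b_n}{\lambda\varrho+\mu_n},\qquad b_n\ge0,\quad\sum_nb_n=\pi .
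\]
Thus $\re c>0$. Also $\arg c(\varrho)$ tends to $0$ as $\varrho\to0$, and to $-\pi/4$ as $\varrho\to\infty$. We fix $\varrho_1,\varrho_2$ such that the numbers $c_j=c(\varrho_j)$ satisfy $c_2/c_1\notin\R$.

\begin{prop}\label{P51}
Let $A^l=c_1A^l_1+c_2A^l_2$ be finitely many matrices, where the $A^l_j$ are real, symmetric and nonnegative. For every $\epsilon>0$ there are $\zeta>0$ and smooth positive densities $\varrho^l$, with a common period, such that $|\zeta A[\varrho^l]-A^l|<\epsilon$ for all $l$.
\end{prop}

\begin{proof}
Rational directions are dense. So for a large integer $n$, each $A^l_j$ is as close as we wish to a finite sum $n^{-1}\sum\mathbf m\otimes\mathbf m/|\mathbf m|$ over primitive vectors $\mathbf m\in\mathbb Z^3$, with repetitions allowed.

To each term we attach a closed geodesic of $\R^3/\mathbb Z^3$ with direction $\mathbf m$. Its length is $|\mathbf m|$. After generic translations these geodesics are disjoint, because the dimension is three. We dilate the torus by a factor $L$, so large that the closed tubes of radius one about the geodesics are embedded and disjoint. For each $l$, we let the density be $\varrho_j$ in the tubes attached to $A^l_j$, $j=1,2$, and a constant $M$ elsewhere.

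As $M\to\infty$, the energy identity shows that $V$ is bounded in $H^1$, and that it tends to zero in $L^2$ outside these tubes. Hence $V$ converges weakly to the unique solution of the first two equations of \eqref{cell} in the tubes, with zero boundary values. In a tube with unit direction $e$ and density $\varrho_j$, this solution is $(E\cdot e)\varphi_{\varrho_j}e$. Indeed, the part of $E$ orthogonal to $e$ is the gradient of a single-valued function in the tube.

Such a tube therefore contributes $L^{-2}c_j\,\mathbf m\otimes\mathbf m/|\mathbf m|$ to the limit of $A[\varrho]$. We take $\zeta=L^2/n$, fix a large $M$, and mollify the densities.
\end{proof}

Write $x=r\theta$ with $\theta\in S^2$. Let $A(\theta)$ be a bounded elliptic complex matrix field. We call $\beta\in\mathbb C$ an \emph{exponent} of $A$ if $\dive(A\nabla(r^\beta g))=0$ in $\R^3\setminus\{0\}$ for some nonzero $g\in H^1(S^2)$.

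\begin{prop}\label{P52}
There is a smooth positive function $\varrho(\theta,y)$, periodic in $y$, such that $\theta\mapsto A[\varrho(\theta,\cdot)]$ has an exponent $\beta$ with $-1/2<\re\beta<0$.
\end{prop}

\begin{proof}
(1) \emph{An explicit matrix field.} For real $s\ne0$, put
\[
A_*(\theta)=c_1(\theta\otimes\theta+s^2\Id)+c_2\,\mathbf a\otimes\mathbf a,\qquad\mathbf a=\theta+s\,e_3\times\theta .
\]
This field is elliptic. Let $q=r^\beta(\theta_1+i\theta_2)$. Then $\mathbf a\cdot\nabla q=(\beta+is)q/r$ and $\dive\mathbf a=2/r$. Hence
\[
r^2\dive(A_*\nabla q)=\Big\{c_1\big((1+s^2)\beta(\beta+1)-2s^2\big)+c_2(\beta+is)(\beta+1+is)\Big\}q .
\]
For $s=0$, the expression in braces has the simple root $\beta=0$. So for small $s$ it has a root
\[
\beta=-\frac{ic_2}{c_1+c_2}\,s+O(s^2).
\]
Since $c_2/(c_1+c_2)\notin\R$, we can fix a small $s$ of suitable sign such that $-1/2<\re\beta<0$.

(2) \emph{Stability of exponents.} Let $A_n\to A$ almost everywhere, with uniform bounds and ellipticity, and let $\beta_0$ be an exponent of $A$. We claim that every neighborhood of $\beta_0$ contains an exponent of $A_n$ for large $n$.

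The exponents of $A$ are the values of $\beta$ for which the operator $\cP_A(\beta):H^1(S^2)\to H^{-1}(S^2)$,
\[
\langle\cP_A(\beta)g,h\rangle=\int_{S^2}A(\beta g\theta+\nabla_Sg)\cdot\big(-(\beta+1)\bar h\theta+\nabla_S\bar h\big),
\]
is not injective. The operator $\cP_A(-1/2)$ is coercive, and $\cP_A(\beta)-\cP_A(-1/2)$ is compact. By the analytic Fredholm theorem, the exponents are isolated and $\cP_A(\beta)$ is invertible elsewhere.

Let $\Gamma$ be a small circle about $\beta_0$ which meets no exponent of $A$. The inverses $\cP_{A_n}(\beta)^{-1}$ exist and are uniformly bounded on $\Gamma$ for large $n$. Otherwise, along a subsequence, $\cP_{A_n}(\beta_n)g_n\to0$ with $\beta_n\to\beta\in\Gamma$ and $\|g_n\|_{H^1}=1$. Any weak limit of $g_n$ lies in the kernel of $\cP_A(\beta)$, so $g_n\to0$ in $L^2$. This contradicts G\aa rding's inequality.

Suppose that infinitely many $A_n$ have no exponent inside $\Gamma$. For these $n$, the maximum principle bounds $\cP_{A_n}(\beta_0)^{-1}$ uniformly. But $\cP_{A_n}(\beta_0)g\to0$ for $g$ in the kernel of $\cP_A(\beta_0)$. This contradiction proves the claim.

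(3) \emph{Realization.} Divide $S^2$ into finitely many small pieces $S_l$, and choose $\theta_l\in S_l$. Apply Proposition \ref{P51} to the matrices $A_*(\theta_l)$. The field $A'=\sum_l\zeta A[\varrho^l]\mathbf 1_{S_l}$ can be made uniformly close to $A_*$. By (2), we can fix it so that it has an exponent in the strip $-1/2<\re\beta<0$.

Now put $\varrho(\theta,y)=\sum_l\psi_l(\theta)\varrho^l(y)$, where $(\psi_l)$ is a smooth partition of unity. As $\psi_l\to\mathbf 1_{S_l}$ almost everywhere, $\zeta A[\varrho(\theta,\cdot)]\to A'$ almost everywhere, with uniform bounds and ellipticity. A second application of (2) ends the proof, since the factor $\zeta$ does not affect exponents.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) \emph{The growing mode.} Take $\varrho$ and $\beta$ from Proposition \ref{P52}, and put $b=\re\beta$. The corresponding solution $q=r^\beta g$ is smooth away from the origin. Let $\rho_0$ be smooth and positive, with $\rho_0(x)=\varrho(x/|x|,x)$ for $|x|\ge1$. All its derivatives are bounded.

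Let $V(x,y)$ and $\Pi(x,y)$ solve \eqref{cell} with the density $\varrho(x/|x|,\cdot)$ and with $E=\nabla q(x)$. They are smooth for $x\ne0$, and homogeneous of degree $\beta-1$ in $x$. The mean of $\dive_xV$ in $y$ is $\dive(A[\varrho]\nabla q)=0$. So we can define $V'=\nabla_y\Delta_y^{-1}\dive_xV$, which has degree $\beta-2$. Let $\chi$ be smooth, with $\chi=0$ on $\cB_1$ and $\chi=1$ outside $\cB_2$. Set
\[
v_1(x)=\chi(x)\,(V-V')(x,x),\qquad P_1(x)=\chi(x)\big(\Pi(x,x)-q(x)\big).
\]
By \eqref{cell} and the choice of $V'$, as $r\to\infty$,
\[
\lambda\rho_0v_1-\Delta v_1+\nabla P_1=O(r^{b-2}),\qquad\dive v_1=-(\dive_xV')(x,x)=O(r^{b-3}).
\]
The same bounds hold for all derivatives. Let $H^\infty=\bigcap_nH^n$. Then $\dive v_1\in L^{6/5}\cap H^\infty$, so $v_2=\nabla\Delta^{-1}\dive v_1\in H^\infty$. It follows that
\[
F:=(\lambda\rho_0-\Delta)(v_1-v_2)+\nabla P_1\in H^\infty .
\]
The Lax--Milgram lemma gives a solenoidal $v_3\in H^1$ with $(\lambda\rho_0-\Delta)v_3+\nabla P_3=F$. Since $\Delta v_3=\PP(\lambda\rho_0v_3-F)$, we have $v_3\in H^\infty$.

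Thus $v=v_1-v_2-v_3$ satisfies \eqref{mode} with $p_0=3/(1-b)\in(2,3)$. By homogeneity and periodic averaging,
\[
R^{-1-2b}\int_{R<|x|<2R}|v_1|^2dx\longrightarrow\int_{1<|x|<2}\fint|V(x,y)|^2\,dy\,dx>0\qquad(R\to\infty).
\]
As $b>-1/2$, this shows that $v_1\notin L^2$. Hence $v\ne0$.

(2) \emph{Failure of the bounds.} Normalize $\rho_0$ as in \eqref{norm}, and fix $1<\gamma_0<1+2\alpha(\kappa)$. Let $\omega$ be the weight with exponent $\gamma_0$. Suppose that $(\rho^\epsilon,u^\epsilon,B^\epsilon)$ are solutions as in the statement, with $\|(u^\epsilon,B^\epsilon)\|_{Y_{\gamma_0}}\le C\epsilon$.

Since $u^\epsilon\to0$ in $L^2_{\rm loc}$, the functions $\rho^\epsilon$ and $(\rho^\epsilon)^2$ converge weakly to $\rho_0$ and $\rho_0^2$. So $\rho^\epsilon\to\rho_0$ in $L^2_{\rm loc}$. The quadratic fluxes are $O(\epsilon^2)$ in $L^1_{\rm loc}$. Hence a subsequence of $u^\epsilon/\epsilon$ converges weakly to a solenoidal $\tilde u\in Y_{\gamma_0}$ with
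\[
\partial_t(\rho_0\tilde u)-\Delta\tilde u+\nabla P=0,\qquad\rho_0\tilde u|_{t=0}=\rho_0\re v .
\]
By Proposition \ref{P41}, \eqref{reduce} and rescaling, $\Id+\cT(\rho_0-1)$ is invertible on $L^2(0,T;L^2_\omega)$ for every finite $T$. The proof of Proposition \ref{P32} then shows that this problem has at most one solution in that space. As $v\in L^3\subset L^2_\omega$, we get $\tilde u=\re(e^{\lambda t}v)$. But $\tilde u\in Y_{\gamma_0}$ implies $\int_0^T\!\int_{\cB_R}|\tilde u|^2\le CT^{3/2}$ for $T\ge R^2$, which is incompatible with exponential growth.

Finally, $\|W\|_{Y_{\gamma_0}}\le C\sup_t\|W(t)\|_{L^3}$, so the $L^3$ bound fails. Suppose that Theorem \ref{T1} held with $p_1(\kappa)>p_0$. We could then apply it with some $p\in(p_0,3)$ and $\gamma<1$, because $\re v\in W^{1,p}\subset\cN_p$. Since $Y_\gamma\subset Y_{\gamma_0}$ and $\sup_t\|W_L(t)\|_{L^3}\le C\epsilon$, the estimate \eqref{main} would give the bound just excluded.
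\end{proof}

\section{Uniqueness of solutions}\label{S6}

We return to an admissible pair $(\rho_0,\gamma)$. From Section \ref{S3}, the following estimate uses only Proposition \ref{P32}.

\begin{prop}\label{P61}
There is $\delta_1>0$ with the following property. For $i=1,2$, let $\rho_i$ and $V_i=(u_i,B_i)$ solve \eqref{lin} with $W=W_i=(w_i,h_i)$ and with the same data. Suppose that $W_1-W_2$ and $V_1-V_2$ belong to $Y$, and that
\[
[W_1]\le\delta_1,\qquad\|W_2\|_Z\le\delta_1,\qquad\|V_2\|_Z\le\delta_1 .
\]
Then $\|V_1-V_2\|_Y\le\frac12\|W_1-W_2\|_Y$. Moreover $\rho_1=\rho_2$ if $w_1=w_2$.
\end{prop}

\begin{proof}
A tilde denotes a difference, as in $\tilde\rho=\rho_1-\rho_2$. Put $D=\|\widetilde W\|_Y+\|\widetilde V\|_Y$.

(1) \emph{The density.} We have $\partial_t\tilde\rho+\dive(\tilde\rho w_2)=-\dive(\rho_1\tilde w)$. Let $X$ be the flow of $w_2$ from Lemma \ref{A4}. For $\psi\in C_c^\infty$, we test with the Lipschitz function $\Psi(s,x)=\psi(X(t,s,x))$ and obtain
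\[
\int\tilde\rho(t)\psi=\int\tilde\rho(s_0)\Psi(s_0)+\int_{s_0}^t\!\int\rho_1\tilde w\cdot\nabla\Psi\,dx\,ds .
\]
Since $\tilde\rho(s_0)=-\dive\int_0^{s_0}(\rho_1w_1-\rho_2w_2)\,ds$, the first term on the right is at most $C\sqrt{s_0}\,\|\nabla\Psi(s_0)\|_{L^1}=O(s_0^{1/4})$. We let $s_0\to0$ and change variables. This gives $\tilde\rho=-\dive\xi$, where
\[
|\xi(t,x)|\le C\int_0^t(t/s)^{1/4}\,|\tilde w(s,X(s,t,x))|\,ds .
\]
This proves the last assertion. By the Cauchy--Schwarz inequality, it also gives
\begin{equation}\label{xi}
\sup_{t\le T}\|\xi(t)\|_{L^2(\cB(y,\sqrt T))}\le C\sqrt T\,\|\tilde w\|_{L^2((0,T)\times\cB(y,2\sqrt T))} .
\end{equation}
For $G(t)\in H^1_{\rm loc}$ we shall use the identity
\begin{equation}\label{rhoG}
\tilde\rho\,G=-\dive(\xi\otimes G)+\xi\cdot\nabla G .
\end{equation}

(2) \emph{The conservative form.} Put
\[
F_1=h_1\otimes h_1-h_2\otimes h_2-\rho_1w_1\otimes\tilde u,\qquad
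F=F_1-\rho_1\tilde w\otimes u_2-\tilde\rho\,w_2\otimes u_2 .
\]
Subtracting the momentum equations and integrating in time, we find that, up to a gradient,
\begin{equation}\label{mom}
\rho_1\tilde u+\tilde\rho u_2=\int_0^t(\Delta\tilde u+\dive F)\,ds .
\end{equation}
We claim that
\begin{equation}\label{F}
\|F\|_{L^1(0,1;H^{-1}_\omega)}\le C\delta_1D .
\end{equation}
The first two terms of $F$ are bounded pointwise by $C\delta_1t^{-1/2}(|\widetilde W|+|\widetilde V|)$, so \eqref{gain} applies to them. For the third, let $G=w_2\otimes u_2$ and $T\le1$. By Definition \ref{def:Z}, for every $y$,
\[
\big\||G|+|\nabla G|\big\|_{L^2(T/2,T;L^\infty(\cB(y,\sqrt T)))}\le C\delta_1^2T^{-1}.
\]
We cover $\R^3$ by balls of radius $\sqrt T$ with bounded overlap. By \eqref{xi}, \eqref{rhoG} and \eqref{gain},
\[
\|\tilde\rho G\|_{L^1(T/2,T;H^{-1}_\omega)}\le\sqrt T\,\|\tilde\rho G\|_{L^2(T/2,T;H^{-1}_\omega)}\le C\delta_1^2\|\tilde w\|_{L^2(0,T;L^2_\omega)}\le C\delta_1^2T^aD .
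\]
Summing over $T=2^{-j}$ proves \eqref{F}.

(3) \emph{The convective form.} Put $\dot u_2=\partial_tu_2+w_2\cdot\nabla u_2$. We apply \eqref{prod} to $g=u_2$, once with $(\rho_1,w_1)$ and once with $(\rho_2,w_2)$. For $t>0$ we get
\begin{equation}\label{conv}
\partial_t(\rho_1\tilde u)-\Delta\tilde u+\nabla\widetilde P=f:=\dive F_1-\rho_1\tilde w\cdot\nabla u_2-\tilde\rho\,\dot u_2 .
\end{equation}
Let $0<\tau<1/2$ and $J=(\tau,1)$. By \eqref{Zloc}, on every unit ball $\cB$,
\[
\|(u_2,\dot u_2)\|_{L^2(J;H^1(\cB))}+\|\nabla u_2\|_{L^\infty(J;L^2(\cB))}\le C_\tau\delta_1 .
\]
Let $G$ be $u_2$ or $\dot u_2$. By \eqref{xi} with $T=1$,
\[
\|\xi\otimes G\|_{L^2(J;L^{3/2}(\cB))}+\big\||\xi||\nabla G|+|\tilde w||\nabla u_2|\big\|_{L^2(J;L^1(\cB))}\le C_\tau\delta_1\|\tilde w\|_{L^2((0,1)\times2\cB)} .
\]
With \eqref{rhoG}, \eqref{loc} and the pointwise bound on $F_1$, this gives
\begin{equation}\label{fest}
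\|f\|_{L^2(J;H^{-2}_\omega)}+\|\tilde\rho u_2\|_{L^2(J;H^{-2}_\omega)}\le C_\tau\delta_1D .
\end{equation}

(4) \emph{Conclusion.} Let $0\le\theta(t)\le1$ be smooth, with $\theta=0$ for $t\le\tau$, $\theta=1$ for $t\ge2\tau$, and $|\theta'|\le C/\tau$. Let $S$ be the operator of Proposition \ref{P32} for the density $\rho_1$. By \eqref{conv} and \eqref{mom},
\[
\theta\tilde u=S\Big(0,\ \theta f-\theta'\tilde\rho u_2+\theta'\int_0^t\dive F\,ds+\theta'\int_0^t\Delta\tilde u\,ds\Big).
\]
By \eqref{F} and \eqref{fest}, the first three source terms have norm at most $C_\tau\delta_1D$ in $\cH^{-2}$. By \eqref{gain}, the norm of the last one is at most
\[
C\|\theta'\|_{L^2}\sqrt\tau\,\|\tilde u\|_{L^2(0,2\tau;L^2_\omega)}\le C\tau^aD .
\]
Also $\|(1-\theta)\tilde u\|_\cH\le C\tau^aD$. For the magnetic field, Lemma \ref{A1} and \eqref{gain} give $\|\widetilde B\|_\cH\le C\delta_1D$. Taking the supremum over all rescalings, we obtain
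\[
\|\widetilde V\|_Y\le(C\tau^a+C_\tau\delta_1)\big(\|\widetilde W\|_Y+\|\widetilde V\|_Y\big),
\]
with $C$ independent of $\tau$. We choose first $\tau$ and then $\delta_1$ so that $C\tau^a+C_\tau\delta_1\le1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Decrease $\varepsilon$ so that $C\varepsilon\le\delta_1$. Let $(\rho_2,V_2)$ be the solution constructed above, and let $(\rho_1,V_1)$ be any solution in the stated class. Proposition \ref{P61} with $W_i=V_i$ gives $V_1=V_2$, and then $\rho_1=\rho_2$.
\end{proof}

\appendix
\section{Technical lemmas}

The first lemma collects standard weighted estimates.

\begin{lem}\label{A1}
Let $0<\gamma<3$ and $s\in\mathbb Z$. Then $\PP$ is bounded on $H^s_\omega$, and
\[
\|\cD f\|_{\cH^{s+2}}+\|\cT_0f\|_{\cH^s}\le C\|f\|_{\cH^s},\qquad
\|e^{t\Delta}m+\cD f\|_\cH\le C\big(\|m\|_{H^{-1}_\omega}+\|f\|_\cF\big).
\]
The same holds with $\nu\Delta$ in place of $\Delta$.
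\end{lem}

\begin{proof}
The weights $\omega^{\pm1}$ belong to the Muckenhoupt class $A_2$. So $\PP$ is bounded on the corresponding $L^2$ spaces \cite[Chapter V]{Stein}. The other values of $s$ follow by differentiation and duality. If $\partial_tv-\Delta v=f$, then $\omega^{1/2}v$ solves a heat equation with source $\omega^{1/2}f$ and with lower order terms whose coefficients are in $C_b^\infty$. The energy estimate in $H^{s+1}$ gives the first bound, and that in $H^{-1}$ gives the second.
\end{proof}

The next lemma is the origin of the number $3+2\sqrt2$.

\begin{lem}\label{A2}
The norm $N(\gamma)$ of $\cT$ on $L^2(0,1;L^2(|x|^{-\gamma}dx))$ is finite and log-convex on $[0,3)$. Moreover $N(0)\le1$ and $N(1)\le\sqrt2$.
\end{lem}

\begin{proof}
By Plancherel's theorem in time, it suffices to bound $i\tau(i\tau-\Delta)^{-1}\PP$ uniformly in $\tau\in\R\setminus\{0\}$. For $\gamma=0$ its symbol has norm at most one. The kernel of $i\tau(i\tau-\Delta)^{-1}$ has a radially decreasing majorant of integral $2$, so this operator is dominated by the maximal function. As $|x|^{-\gamma}\in A_2$, $N(\gamma)$ is finite. Log-convexity follows from the Stein--Weiss interpolation theorem.

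Now let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(r^{-1}dx)$, where $x=r\theta$. We split a scalar function as $g=g^\circ+g^\sharp$, where $g^\circ$ is its spherical mean. This splitting is orthogonal, also for gradients, and it commutes with $\Delta$.

(1) \emph{The projector.} Let $f\in C_c^\infty$, and write $f=z+\nabla P$ with $z=\PP f$ and $P\to0$ at infinity. The flux of $z$ through spheres vanishes, so $\langle z,\nabla P^\circ\rangle=0$. Also $\int z\cdot\nabla(\bar P^\sharp/r)\,dx=0$, which means that $\langle z,\nabla P^\sharp\rangle=\langle z,\theta P^\sharp/r\rangle$. Hence
\[
\langle z,\nabla P\rangle=\big\langle z,\tfrac13\nabla P^\sharp+\tfrac23\theta P^\sharp/r\big\rangle .
\]
Since $P^\sharp$ vanishes at $0$ and at infinity,
\[
\re\langle\nabla P^\sharp,\theta P^\sharp/r\rangle=\tfrac12\int_{S^2}\int_0^\infty\partial_r|P^\sharp|^2\,dr\,d\theta=0 .
\]
Poincar\'e's inequality on $S^2$ gives $\|P^\sharp/r\|^2\le\frac12\|\nabla P^\sharp\|^2$. Therefore
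\[
|\langle z,\nabla P\rangle|^2\le\big(\tfrac19+\tfrac29\big)\|z\|^2\|\nabla P\|^2=\tfrac13\|z\|^2\|\nabla P\|^2 .
\]
It follows that $\|f\|^2\ge\frac23\|z\|^2$, that is, $\|\PP\|\le\sqrt{3/2}$.

(2) \emph{The resolvent.} Let $v\in\mathcal S$. Put $g_0=\partial_rv^\circ/r$, $\psi=v^\sharp/r$ and $g_1=\partial_r\psi$. An integration by parts gives
\[
\im\langle\Delta v,v\rangle=\im\langle\partial_rv/r,v\rangle=\im\langle g_0+g_1,v\rangle .
\]
We have
\[
\Delta v^\circ=r\partial_rg_0+3g_0,\qquad\Delta v^\sharp=r\partial_rg_1+4g_1+r^{-1}(2+\Delta_S)\psi ,
\]
and $\re\langle r\partial_rg_j,g_j\rangle=-\|g_j\|^2$. Moreover
\[
\re\langle r^{-1}(2+\Delta_S)\psi,g_1\rangle=\frac12\int_0^\infty\partial_r\int_{S^2}\bar\psi\,(2+\Delta_S)\psi\,d\theta\,dr=0 ,
\]
because $\psi|_{r=0}=\theta\cdot\nabla v(0)$ is annihilated by $2+\Delta_S$. So $\re\langle\Delta v^\circ,g_0\rangle=2\|g_0\|^2$ and $\re\langle\Delta v^\sharp,g_1\rangle=3\|g_1\|^2$. By orthogonality, $\|g_0+g_1\|\le\frac12\|\Delta v\|$. Consequently
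\[
\|i\tau v-\Delta v\|^2\ge\tau^2\|v\|^2+\|\Delta v\|^2-|\tau|\|v\|\|\Delta v\|\ge\tfrac34\tau^2\|v\|^2 .
\]
Combining (1) and (2), we get $N(1)\le\sqrt{3/2}\,\sqrt{4/3}=\sqrt2$.
\end{proof}

We now estimate the data.

\begin{lem}\label{A3}
Let $3-6/p<\gamma<3$. If $p>3$, then $\|f\|_{H^{-1}_\omega}\le C\|f\|_{\cN_p}$. If $2\le p<3$, then
\begin{align*}
\|\nabla^nW_L(t)\|_{L^\infty}&\le C_nE_0\,t^{-\frac{n+1}2}\qquad(n\ge0),\\
\|\nabla^nW_L(t)\|_{L^2_\omega}&\le C_nE_0\,t^{-\frac{n+1}2+\frac3{2p}}\qquad(n\ge1),\\
\big\||W_L(t)|^2\big\|_{L^2_\omega}&\le CE_0^2\,t^{-1+\frac3{2p}} .
\end{align*}
In particular $\|W_L\|_Z\le CE_0$, and $\partial_tW_L$ and $t^{-1/2}\nabla W_L$ are bounded by $CE_0$ in $L^1(0,1;L^2_\omega)$.
\end{lem}

\begin{proof}
Summation over dyadic annuli gives $\|g\|_{L^2_\omega}\le C\|g\|_{M_p}$. Convolution with an $L^1$ function is bounded on $M_p$, and $\|\dot\Delta_jf\|_{L^\infty}\le C2^{3j/p}\|\dot\Delta_jf\|_{M_p}$. For $p>3$, the first claim follows by summing
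\[
\|\dot\Delta_jf\|_{H^{-1}_\omega}\le C\min(1,2^{-j})\,2^{j(1-3/p)}\|f\|_{\cN_p}.
\]
Let $p<3$. On the $j$th block, $\nabla^ne^{t\Delta}$ acts by a kernel of $L^1$ norm at most $C2^{jn}e^{-ct4^j}$. Summing in $j$ gives the first two bounds, the second one even in $M_p$. The third follows from these and from $|W_L(t)|^2=-2\int_t^\infty W_L\cdot\partial_sW_L\,ds$. The integrability in time holds because $\frac32-\frac3{2p}<1$.
\end{proof}

\begin{lem}\label{A4}
Let $w$ be solenoidal, with $\|w\|_Z\le1/8$. Let $X(t,s,x)$ be the position at time $t$ of the trajectory which passes through $x$ at time $s$. For $0<s\le t$, the map $X(t,s,\cdot)$ is bi-Lipschitz and preserves measure, and
\[
|X(t,s,x)-x|\le\sqrt t/4,\qquad|\nabla X(t,s,x)|\le2(t/s)^{1/4}.
\]
Moreover there is a density carried by $w$ from $\rho_0$.
\end{lem}

\begin{proof}
For $t>0$, the field $w$ is bounded and locally in $L^2_tW^{1,\infty}_x$. So the flow exists and preserves measure. The first bound follows from $[w]\le1/8$. During a time interval $(T/2,T)$, two nearby trajectories stay in one ball of radius $\sqrt T$. By Definition \ref{def:Z}, their distance changes there by a factor of at most $e^{1/8}$. Multiplying over dyadic intervals gives the second bound.

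As $s\to0$, $X(s,t,\cdot)$ converges uniformly to a map $X(0,t,\cdot)$, which also preserves measure. Approximating $\rho_0$ in $L^1_{\rm loc}$ by continuous functions, we see that $\rho_0(X(s,t,x))\to\rho(t,x):=\rho_0(X(0,t,x))$ in $L^1_{\rm loc}$. The powers of $\rho_0(X(s,t,x))$ solve the continuity equation for $t>s$, and we pass to the limit.
\end{proof}

The last lemma is a weighted form of the De Giorgi--Nash theorem.

\begin{lem}\label{A5}
There is $\alpha=\alpha(\kappa)\in(0,1)$ with the following property. Let $\sigma$ be measurable with $|\sigma-1|\le k$, and let $0<\gamma<1+2\alpha$. If $\nabla P,F\in L^2(\R^3)$ and $\dive(\sigma^{-1}\nabla P)=\dive F$, then for all $R>0$,
\[
\int|\nabla P|^2\omega(x/R)\,dx\le C(\kappa,\gamma)\int|F|^2\omega(x/R)\,dx .
\]
\end{lem}

\begin{proof}
By the De Giorgi--Nash theorem \cite[Chapter 8]{GT} and the inequalities of Caccioppoli and Poincar\'e, there is $\alpha$ such that every $H^1$ solution of $\dive(\sigma^{-1}\nabla q)=0$ in $\cB_{r'}$ satisfies
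\[
\int_{\cB_r}|\nabla q|^2\le C(r/r')^{1+2\alpha}\int_{\cB_{r'}}|\nabla q|^2\qquad(r\le r').
\]
By scaling we may take $R=1$. Let $F_0$ be the restriction of $F$ to $\cB_1$. For $i\ge1$, let $F_i$ be its restriction to $\cB_{2^i}\setminus\cB_{2^{i-1}}$. Let $P_i\in\dot H^1$ be the solution with source $F_i$. The energy estimate and the decay above give
\[
2^{-j\gamma/2}\|\nabla P_i\|_{L^2(\cB_{2^j})}\le C\,2^{-(j-i)\gamma/2}\min\big(1,2^{(j-i)(1+2\alpha)/2}\big)\,2^{-i\gamma/2}\|F_i\|_{L^2}.
\]
The factor which depends on $j-i$ is summable over $\mathbb Z$. Young's inequality for sequences ends the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGZ13} H. Abidi, G. Gui, P. Zhang, Well-posedness of 3-D inhomogeneous Navier--Stokes equations with highly oscillatory initial velocity field, \emph{J. Math. Pures Appl.} {\bf100} (2013) 166--203.

\bibitem{AGZ} H. Abidi, G. Gui, P. Zhang, Global refined Fujita--Kato solution of 3-D inhomogeneous incompressible Navier--Stokes equations with large density, arXiv:2410.09386.

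\bibitem{AH} H. Abidi, T. Hmidi, R\'esultats d'existence dans des espaces critiques pour le syst\`eme de la MHD inhomog\`ene, \emph{Ann. Math. Blaise Pascal} {\bf14} (2007) 103--148.

\bibitem{AP} H. Abidi, M. Paicu, Global existence for the magnetohydrodynamic system in critical spaces, \emph{Proc. Roy. Soc. Edinburgh Sect. A} {\bf138} (2008) 447--476.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{CP} L. Caffarelli, I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, \emph{Comm. Pure Appl. Math.} {\bf51} (1998) 1--21.

\bibitem{CMP} M. Cannone, Y. Meyer, F. Planchon, Solutions auto-similaires des \'equations de Navier--Stokes, \emph{S\'eminaire EDP 1993--1994}, \'Ecole Polytechnique.

\bibitem{CGZ} F. Chen, B. Guo, X. Zhai, Global solution to the 3-D inhomogeneous incompressible MHD system with discontinuous density, \emph{Kinet. Relat. Models} {\bf12} (2019) 37--58.

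\bibitem{DM} R. Danchin, P. B. Mucha, A Lagrangian approach for the incompressible Navier--Stokes equations with variable density, \emph{Comm. Pure Appl. Math.} {\bf65} (2012) 1458--1480.

\bibitem{DV} R. Danchin, I. Vasilyev, Density-dependent incompressible Navier--Stokes equations in critical tent spaces, arXiv:2305.09027.

\bibitem{DW} R. Danchin, S. Wang, Global unique solutions for the inhomogeneous Navier--Stokes equations with only bounded density, in critical regularity spaces, \emph{Comm. Math. Phys.} {\bf399} (2023) 1647--1688.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} {\bf98} (1989) 511--547.

\bibitem{DuL} G. Duvaut, J.-L. Lions, In\'equations en thermo\'elasticit\'e et magn\'etohydrodynamique, \emph{Arch. Rational Mech. Anal.} {\bf46} (1972) 241--279.

\bibitem{Frehse} J. Frehse, An irregular complex valued solution to a scalar uniformly elliptic equation, \emph{Calc. Var. Partial Differential Equations} {\bf33} (2008) 263--266.

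\bibitem{FK} H. Fujita, T. Kato, On the Navier--Stokes initial value problem I, \emph{Arch. Rational Mech. Anal.} {\bf16} (1964) 269--315.

\bibitem{GL} J.-F. Gerbeau, C. Le Bris, Existence of solution for a density-dependent magnetohydrodynamic equation, \emph{Adv. Differential Equations} {\bf2} (1997) 427--452.

\bibitem{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HSWZZ} T. Hao, F. Shao, D. Wei, P. Zhang, Z. Zhang, Global well-posedness and self-similar solution of the inhomogeneous Navier--Stokes system, arXiv:2412.00390.

\bibitem{HSWZ} T. Hao, F. Shao, D. Wei, Z. Zhang, Global well-posedness of inhomogeneous Navier--Stokes equations with bounded density, arXiv:2406.19907.

\bibitem{Hu} R. Hu, Q.-H. Nguyen, F. Shao, D. Wei, P. Zhang, Z. Zhang, Solutions of the 3D inhomogeneous incompressible Navier--Stokes system with initial velocity in $VMO^{-1}$, arXiv:2606.20207.

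\bibitem{HPZ} J. Huang, M. Paicu, P. Zhang, Global well-posedness to incompressible inhomogeneous fluid system with bounded density and non-Lipschitz velocity, \emph{Arch. Ration. Mech. Anal.} {\bf209} (2013) 631--682.

\bibitem{Kato} T. Kato, Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions, \emph{Math. Z.} {\bf187} (1984) 471--480.

\bibitem{KT} H. Koch, D. Tataru, Well-posedness for the Navier--Stokes equations, \emph{Adv. Math.} {\bf157} (2001) 22--35.

\bibitem{KY} H. Kozono, M. Yamazaki, Semilinear heat equations and the Navier--Stokes equation with distributions in new function spaces as initial data, \emph{Comm. Partial Differential Equations} {\bf19} (1994) 959--1014.

\bibitem{LNS} F. Li, J. Ni, L.-Y. Shou, Global Fujita--Kato solutions of the incompressible inhomogeneous magnetohydrodynamic equations, arXiv:2501.06543.

\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics}, Vol. 1, Oxford University Press, 1996.

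\bibitem{MNP} V. G. Maz'ya, S. A. Nazarov, B. A. Plamenevskii, Absence of De Giorgi-type theorems for strongly elliptic equations with complex coefficients, \emph{Zap. Nauchn. Sem. LOMI} {\bf115} (1982) 156--168.

\bibitem{Meyers} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} {\bf17} (1963) 189--206.

\bibitem{SP} E. S\'anchez-Palencia, \emph{Non-Homogeneous Media and Vibration Theory}, Lecture Notes in Physics 127, Springer, 1980.

\bibitem{ST} M. Sermange, R. Temam, Some mathematical questions related to the MHD equations, \emph{Comm. Pure Appl. Math.} {\bf36} (1983) 635--664.

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{Zhang} P. Zhang, Global Fujita--Kato solution of 3-D inhomogeneous incompressible Navier--Stokes system, \emph{Adv. Math.} {\bf363} (2020), Paper No. 107007.

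\end{thebibliography}
\end{document}
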